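\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal domains and weights]{Optimal domains and weights in the quantitative nonlinear Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Neumann eigenvalue, $p$-Laplacian, Payne--Weinberger inequality, optimal shape.}
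\subjclass[2020]{35P15, 49Q10, 52A40}

\begin{abstract}
For $p\in(1,+\infty)$, we minimize the first nontrivial Neumann eigenvalue $\mu_p(\Om,\phi)$ of the weighted $p$-Laplacian over planar convex sets $\Om$ with prescribed diameter and second John semi-axis, and over $(\frac1m)$-concave weights $\phi$. When the ratio of the semi-axis to the diameter is below a threshold depending on $p$ and $m$, we solve this problem exactly. The only optimal domain is the intersection of a disc with a concentric strip, and the optimal weight is the $m$-th power of the distance from the boundary of the strip. For such sets, this replaces the extra term in the quantitative inequality of Amato, Bucur and Fragal\`a by the best possible one. We also show that the restriction on the ratio cannot in general be removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\in(1,+\infty)$ and let $m\ge0$ be an integer. We call a pair $(\Om,\phi)$ \emph{admissible} if $\Om$ is an open bounded convex set and $\phi$ is the $m$-th power of a positive concave function on $\Om$; thus $m=0$ is the unweighted case. The first nontrivial Neumann eigenvalue of the weighted $p$-Laplacian is
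\begin{equation}\label{mu}
\mu_p(\Om,\phi):=\inf\Big\{\frac{\int_\Om|\nabla u|^p\phi}{\int_\Om|u|^p\phi}\ :\ u\in W^{1,p}(\Om,\phi)\setminus\{0\},\ \int_\Om|u|^{p-2}u\,\phi=0\Big\}.
\end{equation}
In any dimension, and for every log-concave weight, it is bounded from below in terms of the diameter $D$ of $\Om$:
\begin{equation}\label{PW}
\mu_p(\Om,\phi)\ge\Big(\frac{\pi_p}{D}\Big)^p,\qquad \pi_p:=2\pi\frac{(p-1)^{1/p}}{p\sin(\pi/p)}.
\end{equation}
This goes back to Payne and Weinberger \cite{PW} for $p=2$, and is due to \cite{ENT,FNT} in the nonlinear setting.

For $p=2$, Hang and Wang \cite{HW} conjectured that a term quadratic in the width can be added to \eqref{PW}. This was proved by Amato, Bucur and Fragal\`a \cite{ABF1}, and in the plane also by Wang and Xu \cite{WX}. For arbitrary $p$, the main theorem of \cite{ABF2} states that admissible pairs in $\R^N$ satisfy
\begin{equation}\label{ABF}
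\mu_p(\Om,\phi)\ge\Big(\frac{\pi_p}{D}\Big)^p+\mathcal K_0\frac{a_2^2}{D^{p+2}},
\end{equation}
where $a_2$ is the second largest semi-axis of the John ellipsoid of $\Om$ (the inscribed ellipsoid of maximal volume), and $\mathcal K_0=\mathcal K_0(p,N,m)>0$. For $N=2$ an explicit, very small value of $\mathcal K_0$ is given there. The optimal extra term and the geometries producing it are left open, even for $p=2$ and $\phi\equiv1$.

In this paper we find both, for thin planar sets and for all $p$ and $m$. For $0<a<D/2$, consider the \emph{symmetric slice} and the weight
\[
S_{D,a}:=\{(x,y):x^2+y^2<D^2/4,\ |y|<a\},\qquad \phi_a(x,y):=(a-|y|)^m .
\]
The slice has diameter $D$. It contains the John ellipse of its circumscribed rectangle, so its John semi-axes are $D/2$ and $a$. Our main result is the following.

\begin{theorem}\label{t:main}
There exists $\e_0=\e_0(p,m)>0$ such that, for every admissible pair $(\Om,\phi)$ in $\R^2$ with diameter $D$ and second John semi-axis $a_2\le\e_0D$,
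\begin{equation}\label{main}
\mu_p(\Om,\phi)\ge\mu_p(S_{D,a_2},\phi_{a_2}).
\end{equation}
Equality holds if and only if, up to a rigid motion, $\Om=S_{D,a_2}$ and $\phi$ is a multiple of $\phi_{a_2}$.
\end{theorem}

Thus the right hand side of \eqref{main} is the exact minimum for each fixed $a_2\le\e_0D$. Its expansion gives \eqref{ABF} with an explicit constant and no error term.

\begin{corollary}\label{c:const}
Set $r:=2a_2/D$ and $L_r:=(m+1)\int_0^1\sqrt{1-r^2t^2}\,(1-t)^m\,dt$. As $r\to0$, the right hand side of \eqref{main} equals $\big(\frac{\pi_p}{DL_r}\big)^p(1+o(r^4))$. In particular, possibly for a smaller $\e_0$, the pairs in Theorem \ref{t:main} satisfy
\begin{equation}\label{const}
\mu_p(\Om,\phi)>\Big(\frac{\pi_p}{D}\Big)^p+\frac{4p\,\pi_p^p}{(m+2)(m+3)}\,\frac{a_2^2}{D^{p+2}},
\end{equation}
and the constant cannot be increased.
\end{corollary}

Slices are classical in convex geometry, since they maximize the area for given diameter and width (see \cite{HSS}). The work closest to Theorem \ref{t:main} is \cite{BF}. There they appear as optimal shapes for the unweighted Poincar\'e constant in $W^{1,1}$, in terms of diameter and inradius. That argument rests on a shortest fence formulation, which is not available for $p>1$. For $p=2$ and $\phi\equiv1$, an exact comparison of a different kind, between an elongated convex set and its enclosing rectangle of least area, was recently proved in \cite{LSW}.

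Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Corollary \ref{c:const} in Section \ref{s:cor}. The difficulty is that the eigenfunction of the slice is not explicit, and that no error of the size of a power of $r$ can be tolerated. We introduce a geometric deficit $\cD$, and we show that the eigenvalue gains a multiple of $\cD$ while all errors are $o(\cD)$. In place of Payne--Weinberger partitions, we use segments which join the quantiles of two sections of $\Om$. Adding and removing mass along them turns $(\Om,\phi)$ into a deformation of the slice, whose first order effect cancels by symmetry or is negligible. The second order effect is treated by compactness, in the spirit of \cite{BE,FZ}. The analytic tools are prepared in Sections \ref{s:tools} and \ref{s:slice}.

Some comments on the scope of the result are in order.

\begin{remark}[nearly optimal pairs]
By \eqref{ABF}, the condition $a_2\le\e_0D$ holds whenever $D^p\mu_p(\Om,\phi)\le\pi_p^p+\mathcal K_0\e_0^2$. Hence Theorem \ref{t:main} covers all planar admissible pairs which are close to equality in \eqref{PW}.
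\end{remark}

\begin{remark}[thick slices are not optimal]
For $p=2$ and $m=0$, inequality \eqref{main} fails when $a_2$ is close to $D/2$. Indeed, as $a\to1$, normalized first eigenfunctions $u_a$ of $S_{2,a}$ subconverge to a first eigenfunction $u$ of the disc. The convergence is $C^1$ near every point of the circle other than $(0,\pm1)$. On the circle, $|\nabla u|^2>\mu_2u^2$ near the zeros of $u$. So, for $a$ close to $1$, the same inequality holds for $u_a$ near a point of the curved boundary of $S_{2,a}$ other than $(\pm1,0)$. Cut off a circular segment of small area $\alpha$ at this point. The diameter and the John ellipse do not change. The integral of $|\nabla u_a|^2-\mu_2(S_{2,a})u_a^2$ becomes negative of order $\alpha$, while restoring the zero mean costs $O(\alpha^2)$. Hence the eigenvalue decreases.
\end{remark}

\begin{remark}[what remains open]
The threshold $\e_0$ comes from compactness and is not explicit. We do not determine the best constant in \eqref{ABF} over all planar convex sets, and we do not treat $N\ge3$.
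\end{remark}

\section{A gradient bound and a one-dimensional second variation}\label{s:tools}

We write $t^{p-1}$ for $|t|^{p-2}t$, and likewise for $p':=p/(p-1)$. Let $\lambda_0:=(\pi_p/2)^p$, and let $u_0$ be the odd increasing eigenfunction on $(-1,1)$ with $u_0(1)=1$. It satisfies
\[
-\big((u_0')^{p-1}\big)'=\lambda_0u_0^{p-1},\qquad (p-1)|u_0'|^p+\lambda_0|u_0|^p=\lambda_0 .
\]
Since $(u_0')^{p-1}$ is comparable to $1-|x|$ and $|u_0|$ to $|x|$, both $|u_0'|^{2-p}$ and $|u_0|^{p-2}$ are integrable. We set
\[
G_0:=|u_0'|^p-\lambda_0|u_0|^p=\tfrac{\lambda_0}{p-1}\big(1-p|u_0|^p\big).
\]

\begin{lemma}\label{l:grad}
Let $(\Om,\phi)$ be a planar admissible pair, and let $\lambda=\mu_p(\Om,\phi)$. There is a minimizer $u$ in \eqref{mu} such that
\begin{equation}\label{grad}
\|u\|_\infty=1,\qquad (p-1)|\nabla u|^p+\lambda|u|^p\le\lambda\quad\text{a.e.}
\end{equation}
If the pair is symmetric about both axes, the same holds for the minimum $\lambda$ of the Rayleigh quotient among functions odd in $x$. In this case $u$ can be taken even in $y$ and nonnegative for $x>0$.
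\end{lemma}

\begin{proof}
On a smooth convex domain without weight, in any dimension, the inequality in \eqref{grad} holds for every Neumann eigenfunction with $\|u\|_\infty=1$. This is the case $T=0$ of Valtorta's gradient comparison \cite[Section 4]{Val}.

Assume $0\in\Om$, write $\phi=\psi^m$, and let $\Om_\e:=\{(z,\eta)\in\Om\times\R^m:|\eta|<\e\psi(z)\}$. Choose smooth convex sets $K_\e$ with $(1-\e)\Om_\e\subset K_\e\subset\Om_\e$. Test functions independent of $\eta$ give $\limsup\mu_p(K_\e)\le\lambda$. Hence the normalized first eigenfunctions of $K_\e$ are equi-Lipschitz, and subconverge uniformly to a function $u(z)$. This function satisfies \eqref{grad} and the constraint in \eqref{mu}, and by lower semicontinuity it is a minimizer.

In the symmetric case, take $K_\e$ symmetric and use minimizers among odd functions. They are Neumann eigenfunctions. On $\{x>0\}$ they are first eigenfunctions of a mixed problem, so they have one sign there and, by simplicity, are even in $y$.
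\end{proof}

For $k\in\R$ and $Z\in H^1_{loc}(-1,1)$ with $\int|u_0'|^{p-2}Z'^2<\infty$ (such a $Z$ is bounded), set
\[
\cQ(Z,k):=\int_{-1}^1\Big[\frac{k^2}2x^2G_0-pk\,(u_0')^{p-1}Z+\frac{p(p-1)}2\big(|u_0'|^{p-2}Z'^2-\lambda_0|u_0|^{p-2}Z^2\big)\Big].
\]

\begin{lemma}\label{l:1d}
We have $\max_{t\in\R}\cQ(Z+t,k)\ge0$. If $k=0$, equality implies $Z\in\operatorname{span}\{1,u_0\}$.
\end{lemma}

\begin{proof}
To prove the inequality we may assume, by density, that $Z'\in C_c^\infty(-1,1)$. By Taylor's formula and the equation of $u_0$, locally uniformly in $t$,
\[
\e^{-2}\int_{-1}^1\big(|u_0'+\e Z'|^p-\lambda_0|u_0+\e(Z+t)|^p\big)e^{\e kx}\,dx\to\cQ(Z+t,k)\qquad\text{as }\e\to0.
\]
The left hand side is concave in $t$, and its maximum is nonnegative by \eqref{PW} in dimension one. The limit is a strictly concave quadratic in $t$, so the maxima converge.

If $k=0$, the maximum is attained when $\int|u_0|^{p-2}(Z+t)=0$. In case of equality, $W:=Z+t$ minimizes $\cQ(\cdot,0)$ under this constraint. Hence $(|u_0'|^{p-2}W')'+\lambda_0|u_0|^{p-2}W=0$, and $|u_0'|^{p-2}W'$ vanishes at $-1$. This is a linear first order system with integrable coefficients, and $u_0$ satisfies the same conditions. So $W$ is a multiple of $u_0$.
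\end{proof}

\section{Estimates on thin slices}\label{s:slice}

From now on $D=2$ and $r\to0$. The letter $C$ denotes positive constants independent of $r$, and $o(X)$ denotes a quantity bounded by $X$ times an infinitesimal. Set
\[
S:=S_{2,r},\qquad h(y):=\sqrt{1-y^2},\qquad \nu(y):=\frac{m+1}{2r}\Big(1-\frac{|y|}r\Big)^m .
\]
We also write $\nu$ for the probability measure on $(-r,r)$ with this density, and $\|\cdot\|_q$ for the norm of $L^q(\nu)$. Note that $L_r=\int h\,d\nu$. \emph{Integrals over subsets of $S$ are taken with respect to $dx\,d\nu(y)$.}

Let $\Lambda$ be the minimum of the Rayleigh quotient of $(S,\phi_r)$ among functions odd in $x$. Let $U$ be the minimizer given by Lemma \ref{l:grad}, and let $J=(J_1,J_2):=|\nabla U|^{p-2}\nabla U$. By symmetry,
\begin{equation}\label{weak}
\int_SJ\cdot\nabla\psi=\Lambda\int_SU^{p-1}\psi\qquad\text{for every Lipschitz function }\psi .
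\end{equation}
Clearly $\mu_p(S,\phi_r)\le\Lambda$. Equality for small $r$ will follow from Section \ref{s:proof}.

\begin{proposition}\label{p:value}
We have $\Lambda=\lambda_0L_r^{-p}+o(r^4)$.
\end{proposition}

\begin{proof}
Write $L=L_r$ and $\lambda_r=\lambda_0L^{-p}$. Extend $u_0$ by even reflection about $1$, and set $u_r(x):=u_0(x/L)$ and $z:=(u_r'/u_r)^{p-1}$ for $x>0$. Then $-z'-(p-1)|z|^{p'}=\lambda_r$ and $z(L)=0$. Hence
\[
z(h)=-q+o(r^4),\qquad\text{where } q:=\lambda_r(h-L)=O(r^2),\quad\int q\,d\nu=0 .
\]
On $S^+:=S\cap\{x>0\}$ we get $\int_{S^+}(|u_r'|^p-\lambda_ru_r^p)=\int z(h)u_r(h)^p\,d\nu=o(r^4)$. This is the upper bound.

For the lower bound we use a test field, as in Barta's inequality. Let $\tilde q(y):=\nu(y)^{-1}\int_{-r}^yq\,d\nu=O(r^3)$. Let $\chi(x)$ be a cutoff equal to $0$ for $x<1-2r$ and to $1$ for $x>1-r$, with $|\chi'|\le C/r$. The field
\[
V:=\big(z+\chi q,\ -(\chi'+pz^{p'-1}\chi)\tilde q\big)
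\]
differs from $(z,0)$ by $O(r^2)$, and $\nu^{-1}\dv(\nu V)=z'-pz^{p'-1}\chi q$. Therefore
\[
-\nu^{-1}\dv(\nu V)-(p-1)|V|^{p'}\ge\lambda_r-Cr^4(|z|+r^2)^{p'-2}\,1_{\{x>1-2r\}},
\]
and the last term has integral $O(r^{3+p'})=o(r^4)$. Now integrate by parts on $S^+$ in Young's inequality
\[
|\nabla U|^p\ge V\cdot\nabla(U^p)-(p-1)|V|^{p'}U^p .
\]
The boundary terms vanish on $y=\pm r$, and also on $x=0$ because $U\le Cx$. On $x=h(y)$ we have $V_1-h'V_2=o(r^4)$. Since $U$ is equi-Lipschitz with $\|U\|_\infty=1$, we obtain $\Lambda\ge\lambda_r-o(r^4)$.
\end{proof}

We need to control the transversal energy of $U$ on each horizontal line. Set
\[
\Theta:=|\nabla U|^{p-2}U_y^2,\qquad\tau(y):=\int_{-h(y)}^{h(y)}\Theta\,dx,\qquad\cT:=\int\tau\,d\nu .
\]

\begin{proposition}\label{p:U}
As $r\to0$,
\begin{itemize}
\item[(i)] $U-u_0(x)\to0$ and $\nabla U-(u_0'(x),0)\to0$ uniformly on $S$;
\item[(ii)] $\sup\tau=o(1)$ and $\sup\nu\tau=o(r)$.
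\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1.} By \eqref{grad}, the function $u_0^{-1}\circ U$ is $(1+o(1))$-Lipschitz. It is odd in $x$ and attains the value $1$ on $\overline{S^+}$, so it equals $x+o(1)$. Thus $U-u_0\to0$ uniformly.

Let $W(y):=\int_{-h}^h|U|^p\,dx$. By oddness, $\int_{-h}^h|U_x|^p\,dx\ge\lambda_0h^{-p}W$. Also $\Theta\le C(|\nabla U|^p-|U_x|^p)$. By Proposition \ref{p:value} and Jensen's inequality,
\begin{equation}\label{T}
\cT\le C\int(\Lambda-\lambda_0h^{-p})W\,d\nu\le Cr^2\osc W+o(r^4).
\end{equation}

\textbf{Step 2.} We use the interior $C^{1,\alpha}$ estimate for the $p$-Laplacian with a positive Lipschitz weight and a bounded right hand side \cite{DiB,Lie}. It applies to $U$ inside $S$. It also applies near the straight sides, because $U(x,r-|\eta|)$, with $\eta\in\R^{m+1}$ and $|\eta|<r$, solves the unweighted equation in $\R^{m+2}$. So $U$ is $C^1$ up to these sides for $|x|<h(r)$, and $U_y=0$ on them.

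For $x_*$ in a compact subset of $(-1,1)$, the functions $r^{-1}\big(U(x_*+rx,ry)-U(x_*,0)\big)$ are therefore precompact in $C^1([-1,1]^2)$. Since $\cT/r\to0$, their limits do not depend on $y$. Hence $U_y\to0$ and $\osc_yU_x\to0$, locally uniformly in $x\in(-1,1)$. By \eqref{weak},
\[
\int J_1(x_*,y)\,d\nu(y)=\Lambda\int_{S\cap\{x>x_*\}}U^{p-1}=u_0'(x_*)^{p-1}+o(1).
\]
This identifies the limit of $U_x$. Near $x=\pm1$, the gradient is small by \eqref{grad} and Step 1. We have proved (i), which gives $\sup\Theta=o(1)$. Moreover $\osc W=o(r)$, so \eqref{T} yields $\cT=o(r^3)$.

\textbf{Step 3.} We work in $(0,h(r))\times(0,r)$. The function $w:=U_y$ is continuous, and vanishes on $x=0$, $y=0$ and $y=r$. On $\{w\ne0\}$, $U$ is positive and smooth. Differentiating its equation there, we get
\[
\nu^{-1}\dv(\nu A\nabla w)+(\log\nu)''|\nabla U|^{p-2}w+(p-1)\Lambda U^{p-2}w=0,
\]
where $A$ is a symmetric matrix comparable to $|\nabla U|^{p-2}I$.

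Let $\chi(x)$ be a cutoff equal to $1$ for $x<h(r)-2r^2$ and to $0$ for $x>h(r)-r^2$, with $|\chi'|\le Cr^{-2}$. Test with $\chi^2(|w|-\e)_+\operatorname{sign}w$ and let $\e\to0$. Since $(\log\nu)''\le0$, and $U\ge x/C$ by (i),
\[
\int_{\{w\ne0\}}\chi^2|\nabla U|^{p-2}|\nabla w|^2\le C(r^{-4}\cT+1).
\]
On $\{w\ne0\}$ we have $|\Theta_y|\le C|\nabla U|^{p-2}|w||\nabla w|$, and $\Theta=0$ elsewhere. Integrate from $0$ to $y$, using that $\nu$ is nonincreasing. The Cauchy--Schwarz inequality gives
\[
\nu(y)\int_0^{h(r)}\chi\,\Theta(x,y)\,dx\le C\cT^{1/2}(r^{-4}\cT+1)^{1/2}=o(r).
\]
The part of the line where $\chi\ne1$ has length $O(r^2)$, and $\nu\Theta=o(1/r)$ on it. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Consider any sequence of admissible pairs with
\[
D=2,\qquad r:=a_2\to0,\qquad\lambda:=\mu_p(\Om,\phi)\le\Lambda .
\]
We show that, along a subsequence, $(\Om,\phi)$ is a copy of $(S,\phi_r)$ and $\lambda=\Lambda$. It follows that, for small $r$, every pair with $\lambda\le\Lambda$ has these two properties. As $\mu_p(S,\phi_r)\le\Lambda$, this proves the theorem. We pass to subsequences without mention, and constants may depend on the sequence.

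Section \ref{s:sec} compares a single section with $\nu$, and Section \ref{s:seg} constructs the segments. Sections \ref{s:ends} and \ref{s:john} exploit the diameter and the John ellipse. Section \ref{s:red} reduces the problem to a deformed slice, which is studied in Section \ref{s:end}.

\subsection{One dimensional comparison of sections}\label{s:sec}
We write $\overline g(y):=\frac12(g(y)-g(-y))$. We shall use the elementary inequalities
\begin{gather}
\Big\|g-\int g\,d\nu\Big\|_2\le r\|g'\|_2,\qquad\sup_{|y|\le r/2}|g|\le C(\|g\|_2+r\|g'\|_2),\label{poinc}\\
\sup_{(0,r)}g\le C\int_{r/4}^{3r/4}|g|\,d\nu\qquad\text{if $g$ is concave on $(0,r)$}.\label{conc}
\end{gather}

\begin{lemma}\label{l:sec}
Let $f$ be a probability density on an interval of length at most $3r$, and assume that it is a multiple of the $m$-th power of a positive concave function. Let $Q$ be the increasing map pushing $\nu$ onto $f$. Then $0<Q'\le C$, and $Q$ is convex on $(-r,0)$ and concave on $(0,r)$. If the length is at least $2r$, then $y(\overline Q-y)\ge0$ and
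\[
r\int_{-r}^r(Q'-1)^2\,dy\le C\int y(\overline Q-y)\,d\nu .
\]
\end{lemma}

\begin{proof}
By scaling, take $r=1$. For $m=0$ the map $Q$ is affine and the claims are clear.

For $m\ge1$, regard $f^{(m+1)/m}$ as a function $I$ of the mass variable $v\in(0,1)$. It is concave, since $dI/dv=(m+1)(f^{1/m})'$. The corresponding function $I_0$ for $\nu$ is a multiple of $\min\{v,1-v\}$. We have $Q'=(I_0/I)^{m/(m+1)}$ at $v=\nu((-1,y))$. By concavity, $I/I_0$ does not decrease as $v$ moves away from $\frac12$, and $I(\frac12)\ge\frac12\sup I\ge1/C$. This gives the first claims. Moreover $|(\log I)'|\le1/\min\{v,1-v\}$, so $Q'$ is $C$-Lipschitz on $[-\frac12,\frac12]$.

If the length is at least $2$, then $g:=\overline Q-y$ is concave on $[0,1]$ with $g(0)=0\le g(1)$. So $g\ge0$ there, and by \eqref{conc}
\[
\int_0^1|g'|\le2\max g\le C\int yg\,d\nu .
\]
The Lipschitz bound gives $g'(0)^2\le C\int_0^1|g'|$. For $y>0$ we have $0\le Q'(0)-Q'(\pm y)\le2(g'(0)-g'(y))$. Hence $(Q'(\pm y)-1)^2\le C(g'(0)^2+|g'(y)|)$, and it remains to integrate.
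\end{proof}

\subsection{A family of segments}\label{s:seg}
We start from the qualitative stability theorem \cite[Theorem 6 and Section 5]{ABF2}. In the coordinates of the John ellipse, it says that the dilation $(x,y)\mapsto(x,y/r)$ makes $\Om$ converge to the square $(-1,1)^2$, and $\phi/\|\phi\|_\infty$ converge locally uniformly to a positive function of $y$ alone.

Let $u$ be given by Lemma \ref{l:grad}. Its uniform limit is a first eigenfunction on $(-1,1)$, so up to a sign $u=u_0(x)+o(1)$. We extend $u_0^{-1}\circ u$ to $\R^2$ with the same Lipschitz constant and with values in $[-1,1]$. This extends $u$, and \eqref{grad} then holds on $\R^2$.

Fix $b\in(0,1)$ with $G_0(b)<0$. By the intermediate value theorem, after rotating the axes by an angle $o(r)$, the $\phi$-barycentres of the sections $x=\pm b$ have the same height. Let $F(x):=\int\phi(x,t)\,dt$. Let $Q_x$ be the increasing map pushing $\nu$ onto the normalized section at $x$, so that
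\[
\phi(x,Q_x(y))\,Q_x'(y)=F(x)\,\nu(y).
\]
Let $Y(x,y)$ be affine in $x$ with $Y(\pm b,\cdot)=Q_{\pm b}$, and set
\[
\ell_\pm(y):=\sup\{x:(\pm x,Y(\pm x,\pm y))\in\Om\}.
\]
Thus $\ell_+(y)$ gives the right end of the segment labelled $y$, and $\ell_-(y)$ the left end of the one labelled $-y$. By the convergence to the square, $\|\ell_\pm-1\|_1\to0$.

We translate the origin horizontally by $o(1)$ so that $\int\ell_+\,d\nu=\int\ell_-\,d\nu$. The two sections now have abscissae $b_\pm=\pm b+o(1)$, and the John centre has abscissa $x_0=o(1)$. After a vertical translation,
\[
Y(x,y)=c(y)+xs(y),\qquad\int c\,d\nu=\int s\,d\nu=0 .
\]
Here $c$ is a convex combination of $Q_{b_\pm}$. Moreover $|c|+|s|\le Cr$ and $|c'|+|s'|\le C$.

Multiply $\phi$ by a constant so that $F(b_\pm)=e^{\kappa b_\pm}$ for some $\kappa$; then $\kappa\to0$. The section through the John centre has length at least $2r$. With $Q:=Q_{x_0}$, we can therefore define the nonnegative infinitesimal quantities
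\[
\cE:=\int_{b_-}^{b_+}(F-e^{\kappa x})\,dx,\qquad\cS:=\int y(\overline Q-y)\,d\nu,\qquad\cD_0:=\cE+\cS+r^3x_0^2 .
\]

\begin{lemma}\label{l:seg}
We have
\begin{gather}
\kappa^2+\|s'\|_2^2+r^{-2}\|s\|_2^2+\|c'-Q'\|_2^2\le C\cE,\label{g1}\\
\|Q_x-Y(x,\cdot)\|_1\le Cr\cE\qquad\text{for }x\in[b_-,b_+],\label{g2}\\
r\|\overline c-\overline Q\|_1=o(\cD_0),\label{g3}\\
\|y(\overline c-y)\|_1+r^2\|c'-1\|_2^2+r\int_{-r}^r\big[(Q'-1)^2+(\overline c\,'-1)_+\big]dy\le C\cD_0 .\label{g4}
\end{gather}
\end{lemma}

\begin{proof}
By the Brunn--Minkowski theorem, $F^{1/(m+1)}$ is concave. So $\log F-\kappa x$ is concave and vanishes at $b_\pm$, and on $[b_-,b_+]$ it lies between $0$ and $C\cE$. At the midpoint it is at least $(m+1)\log\cosh\frac{\kappa b}{m+1}$. Hence $\kappa^2\le C\cE$.

For $x,x'\in[b_-,b_+]$, change variables by $\frac12(Q_x+Q_{x'})$ and use the log-concavity of $\phi$, as in the transport proof of Pr\'ekopa's theorem. This gives
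\[
F\Big(\frac{x+x'}2\Big)\ge\sqrt{F(x)F(x')}\int\frac{Q_x'+Q_{x'}'}{2\sqrt{Q_x'Q_{x'}'}}\,d\nu .
\]
As the derivatives are bounded, $\|Q_x'-Q_{x'}'\|_2^2\le C\cE$. With \eqref{poinc}, this proves \eqref{g1}.

Next, set
\begin{equation}\label{f}
f(x,y):=\phi(x,Y(x,y))\,Y_y(x,y)/\nu(y).
\end{equation}
As long as $(x,Y)\in\Om$ and $Y_y>0$, the function $f^{1/(m+1)}$ is concave in $x$. Also $f=e^{\kappa x}$ at $b_\pm$, so $f\ge e^{\kappa x}$ on $[b_-,b_+]$. Thus $Y(x,\cdot)_\#\nu\le(1+C\cE)(Q_x)_\#\nu$. The distribution functions of these two probabilities then differ by at most $C\cE$, on an interval of length at most $3r$. This is \eqref{g2}.

At $x=x_0$ we get $r\|c-Q\|_1\le Cr^2(\cE+|x_0|\sqrt\cE)\le C\sqrt r\,\cD_0$, whence \eqref{g3}. The first three terms in \eqref{g4} are bounded by Lemma \ref{l:sec}, \eqref{g1} and \eqref{g3}. The last one equals $2r\sup_{(0,r)}(\overline c-y)$ by concavity, so it is controlled by the first one through \eqref{conc}.
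\end{proof}

\subsection{Control of the ends}\label{s:ends}
The diameter constraint forces the segments to end, up to a negligible error, before two curves close to the arcs of the slice.

\begin{proposition}\label{p:ends}
There are an infinitesimal $\cH\ge0$ and Lipschitz functions $g_\pm$ on $(-r,r)$, with $g_++g_-$ odd, such that, setting
\[
\cD:=\cD_0+\cH,\qquad d_\pm:=h+g_\pm-\ell_\pm,
\]
we have
\begin{gather}
|g_\pm'|\le Cr,\qquad\|g_\pm'\|_2^2\le C\cD,\qquad\|g_\pm\|_2^2=o(\cD),\label{e1}\\
\|d_\pm\|_1\le C\cD,\quad\|\min\{d_\pm,0\}\|_1=o(\cD),\quad\int(d_++d_-)\,d\nu\ge\cH+2\cS-o(\cD).\label{e2}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $P_\pm(y):=\pm c(\pm y)+h(y)s(\pm y)$. The points $\pm\big(\ell_\pm,\,P_\pm+(\ell_\pm-h)s(\pm y)\big)$ belong to $\overline\Om$. Since $D=2$, for all $y,y'$,
\[
\ell_+(y)+\ell_-(y')\le K(y,y')+e_+(y)+e_-(y'),
\]
where
\[
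K(y,y'):=2h\Big(\frac{P_+(y)+P_-(y')}2\Big),\qquad e_\pm(y):=Cr|s(\pm y)|\,|\ell_\pm(y)-h(y)| .
\]
Choose $K_\pm$ with $K_+'(y)=\partial_1K(y,y)$ and $K_+(y)+K_-(y)=K(y,y)$. As $P_\pm$ are $C$-Lipschitz,
\[
K(y,y')-K_+(y)-K_-(y')=\int_{y'}^y\big(\partial_1K(t,y')-\partial_1K(t,t)\big)dt\le C_0(y-y')^2 .
\]
So the functions $\alpha_\pm:=\ell_\pm-e_\pm-K_\pm$ satisfy $\alpha_+(y)+\alpha_-(y')\le C_0(y-y')^2$. We define
\[
\cH:=-\int(\alpha_++\alpha_-)\,d\nu\ge0 .
\]
It tends to $0$, because $\|\ell_\pm-1\|_1\to0$.

\textbf{Step 2.} We interpolate between $\alpha_+$ and $-\alpha_-$ by the Hopf--Lax formula
\[
\gamma_t(y):=\sup_{|y'|<r}\big[\alpha_+(y')-C_0(y-y')^2/t\big],\qquad t\in[\tfrac12,1].
\]
We have $\alpha_+\le\gamma_t\le-\alpha_-$, $|\gamma_t'|\le Cr$, and $\partial_t\gamma_t=(\gamma_t')^2/(4C_0)$ a.e. Integrating in $t$, we find one function $\gamma=\gamma_t$ with $\|\gamma'\|_2^2\le8C_0\cH$. Set
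\[
\sigma(y):=y\big(s(y)+s(-y)\big),\qquad g_+:=K_++\gamma-h,\qquad g_-:=-g_+-\sigma .
\]
Then $g_++g_-=-\sigma$ is odd, and $|g_\pm'|\le Cr$. Let
\[
P:=P_++P_--2y=2(\overline c-y)+h\,\big(s(y)+s(-y)\big).
\]
Since $|\overline c-y|\le C|y|$, Lemma \ref{l:seg} gives $\|P\|_2^2\le C\cD$. Moreover $|K_+'-h'|\le C(|P|+r|P_+'-1|)$. Using Lemma \ref{l:seg} again, we obtain $\|g_\pm'\|_2^2\le C\cD$.

\textbf{Step 3.} With $\Delta:=2h-\sigma-K(y,y)$, we have
\[
d_+=(\gamma-\alpha_+)-e_+,\qquad d_-=(-\alpha_--\gamma)+\Delta-e_- .
\]
The two brackets are nonnegative, and their integrals add up to $\cH$. Since $h$ is concave with $h'=-y/h$,
\[
0\le\Delta-\frac{2y}h(\overline c-y)\le CP^2 .
\]
Recall that $y(\overline Q-y)\ge0$. By \eqref{g3} and \eqref{g4}, it follows that
\[
\|\Delta\|_1\le C\cD,\qquad\|\min\{\Delta,0\}\|_1=o(\cD),\qquad\int\Delta\,d\nu\ge2\cS-o(\cD).
\]

It remains to bound $e_\pm$ and $g_\pm$. Let $M:=\|d_+\|_1+\|d_-\|_1$, so that $M\le C\cD+\|e_+\|_1+\|e_-\|_1$. By the choice of the origin, $\int g_+\,d\nu=-\int g_-\,d\nu=\frac12\int(d_+-d_-)\,d\nu$. So \eqref{poinc} gives $\|g_\pm\|_2\le Cr\sqrt\cD+M$. From $|\ell_\pm-h|\le|g_\pm|+|d_\pm|$ we get
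\[
\|e_\pm\|_1\le Cr^2\big(\sqrt\cD\,\|g_\pm\|_2+M\big).
\]
These inequalities yield in turn $M\le C\cD$, $\|g_\pm\|_2^2=o(\cD)$ and $\|e_\pm\|_1=o(\cD)$.
\end{proof}

\subsection{Control of the John centre}\label{s:john}

\begin{lemma}\label{l:john}
We have $|x_0|\le C\sqrt\cD/r$. Consequently $\cD\le2(\cE+\cS+\cH)$ for small $r$.
\end{lemma}

\begin{proof}
Let $\e:=\sqrt\cD/r$. We may assume that $0<\e\to0$, since otherwise the claim is trivial. Write the John ellipse as
\[
\theta\mapsto(x_0+A\cos\theta,\ y_0+B\sin\theta+B'\cos\theta),\qquad\text{where } A\le1,\quad B\ge r .
\]
After the dilation $y\mapsto y/r$ it converges to the circle inscribed in the limit square. In particular $A\to1$, $B/r\to1$, and its highest and lowest points have abscissa $o(1)$.

By \eqref{poinc} and Lemma \ref{l:seg}, $\|Q_x-y\|_1\le Cr\e$ for $x\in[b_-,b_+]$. Apply \eqref{conc} to $\pm Q_x(\pm y)-y$. It shows that, for such $x$, the section of $\Om$ lies within distance $r(1+C\e)$ of the axis. Hence $|y_0|+\sqrt{B^2+B'^2}\le r(1+C\e)$, and
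\begin{equation}\label{j}
y_0^2+B'^2\le Cr^2\e .
\end{equation}

Take affine coordinates in which the ellipse is the unit circle. By John's theorem (see \cite{Ball}), there are contact points $n_i$ and weights $w_i>0$ with $\sum w_in_i=0$ and $\sum w_in_i\otimes n_i=I$. Contact points can accumulate only at the midpoints of the sides of the square, so they accumulate at all four. Thus there is a contact point $(x_1,y_1)$ with $\theta=o(1)$, and $y_1=o(r)$.

By \eqref{e2}, the interval $|y-y_1|\le r\e$ contains a label $y$ with $|d_+(y)|\le Cr\e$. At this label $|g_+|+|s|+|c-y|\le Cr\e$, by \eqref{poinc}. So the right end of the corresponding segment is a point of $\overline\Om$ of the form $(h(y_1),y_1)+O(r\e)$. The tangent to the ellipse at $(x_1,y_1)$ supports $\Om$, and after the dilation it tends to be vertical. Therefore
\[
1-y_1^2\le h(y_1)\le x_1+C\e\le x_0+1-A(1-\cos\theta)+C\e .
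\]
By \eqref{j}, $y_1^2\le Cr^2(\e+1-\cos\theta)$. Hence $x_0\ge-C\e$. The left end gives $x_0\le C\e$ in the same way. Finally, $r^3x_0^2\le Cr\cD$.
\end{proof}

\subsection{Reduction to a deformed slice}\label{s:red}
Let $\mm:=\phi\,1_\Om\,dx\,dy$. Let $\mm_1$ and $\mm_2$ be the images under $(x,y)\mapsto(x,Y(x,y))$ of the measure $e^{\kappa x}dx\,d\nu$, restricted respectively to
\[
\{-\ell_-(-y)<x<\ell_+(y)\}\qquad\text{and}\qquad\{-h(y)-g_-(-y)<x<h(y)+g_+(y)\}.
\]
The map may fail to be injective outside the strip $\Sigma:=\{b_-<x<b_+\}$. However, $Y_y\ne0$ a.e., so both measures are absolutely continuous.

In $\Sigma$ we have $\mm\ge\mm_1$, and the difference has mass $\cE$. Outside $\Sigma$ we have $\mm\le\mm_1$. Indeed, by convexity, the section of $\Om$ at such an $x$ lies above $Y(x,-r)$ and below $Y(x,r)$. By Sard's theorem, almost every point of it equals $Y(x,y)$ for some $y$ with $Y_y>0$. There $f\le e^{\kappa x}$, by the log-concavity of \eqref{f}. We let $\cE'$ be the mass of $\mm_1-\mm$ outside $\Sigma$.

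\begin{proposition}\label{p:red}
For every sequence $t\to0$, the function $G:=|\nabla u|^p-\Lambda|u-t|^p$ eventually satisfies
\[
\int G\,d\mm_2\le-\frac1C\big(\cD+\cE'+\Lambda-\lambda\big),
\]
with $C$ independent of the sequence $t$.
\end{proposition}

\begin{proof}
By the constraint in \eqref{mu}, $\int|u-t|^p\,d\mm\ge\int|u|^p\,d\mm$. So $\int G\,d\mm\le-(\Lambda-\lambda)/C$.

\textbf{Step 1} (outside $\Sigma$). Here $G$ is bounded. By \eqref{grad} and the choice of $b$, we have $G\le-1/C$ on the supports of the three measures. Passing from $\mm$ to $\mm_1$ thus lowers the integral by at least $\cE'/C$. By \eqref{e2}, passing from $\mm_1$ to $\mm_2$ lowers it by at least $(\cH+\cS)/C-o(\cD)$.

\textbf{Step 2} (inside $\Sigma$). Here $\mm_1=\mm_2$. Let $\mathfrak n:=(\mm-\mm_1)|_\Sigma$. We claim that
\begin{equation}\label{lsc}
\int(u_0')^{p-1}(u_x-u_0')\,d\mathfrak n=o(\cE).
\end{equation}
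We first show that $\mathfrak n$ is a superposition of measures $q(x)e^{\kappa x}dx$, carried by segments of slope $O(r)$, with two properties: the superlevel sets of each $q$ are intervals, and the integral of $\sup q$ over the family is at most $C\cE$.

The part of $\mathfrak n$ in the trapezoid $\{Y(x,-r)<y<Y(x,r)\}$ is carried by our segments, with $q=fe^{-\kappa x}-1$. The concavity of $\log(1+q)$ gives $\log(1+\sup q)\le C\int q$. The concavity of $f^{1/(m+1)}$ gives $\sup q\le C(1+\int q)$. Together these imply $\sup q\le C\int q$.

The rest of $\mathfrak n$ is $\phi$ restricted to two convex sets, possibly empty, each having a whole side of the trapezoid as its base. We slice them parallel to the base, so that $q=\phi e^{-\kappa x}$. By power concavity, the mass of such a set is at least $1/C$ times its height times the supremum of $\phi$ on it. This gives the required bound.

Along these segments, $u_x$ equals the derivative of the restriction of $u$ up to $O(r)$. Since $u-u_0\to0$ uniformly, an integration by parts shows that the integral of $(u_0')^{p-1}(u_x-u_0')e^{\kappa x}$ is $o(1)$, uniformly over subsegments. The layer cake formula for $q$ then yields \eqref{lsc}.

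By convexity, $|\nabla u|^p\ge|u_0'|^p+p(u_0')^{p-1}(u_x-u_0')$. Also $F-e^{\kappa x}=(1+o(1))(\log F-\kappa x)$. Hence
\[
\int G\,d\mathfrak n\ge\int_{b_-}^{b_+}G_0\,(\log F-\kappa x)\,dx-o(\cE).
\]
Up to an error $o(\cE)$, we may translate the second factor to $(-b,b)$. It is concave, so its even part is nonincreasing in $|x|$, as is $G_0$. Moreover $\int_{-b}^bG_0=2u_0(b)u_0'(b)^{p-1}>0$. Chebyshev's integral inequality gives $\int G\,d\mathfrak n\ge\cE/C$.

Adding the two steps and using Lemma \ref{l:john} completes the proof.
\end{proof}

\subsection{Second variation and conclusion}\label{s:end}
Fix a smooth function $\chi$, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,+\infty)$. On $S$ define
\[
X:=x+\chi(x)g_+(y)-\chi(-x)g_-(-y),\qquad\Psi:=\big(X,\ c(y)+Xs(y)\big),\qquad\rho:=e^{\kappa X}X_x .
\]
Then $\mm_2=\Psi_\#(\rho\,dx\,d\nu)$, and $\rho\to1$ uniformly by \eqref{e1}. The matrix
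\[
E:=D\Psi-I=\begin{pmatrix}X_x-1&X_y\\X_xs&c'-1+Xs'+X_ys\end{pmatrix}
\]
is bounded. Set
\[
v:=\beta(u\circ\Psi-t_0),\qquad\xi:=\beta(\nabla u)\circ\Psi,\qquad\zeta:=v-U,
\]
where $\beta\to1$ and $t_0\to0$ are chosen so that
\begin{equation}\label{norm}
\int_{S\cap\{0<x<1/2\}}\zeta=\int_{S\cap\{-1/2<x<0\}}\zeta=0 .
\end{equation}
Then $\zeta\to0$ uniformly, $\xi$ is bounded, and $\nabla v=\xi+E^T\xi$ a.e.

For vectors or scalars, let $R(z,z'):=|z'|^p-|z|^p-p|z|^{p-2}z\cdot(z'-z)$. It is comparable to $(|z|+|z'-z|)^{p-2}|z'-z|^2$. Put
\[
\cR:=\int_SR(\nabla U,\xi),\qquad\delta^2:=\cR+\cD .
\]
With $G_U:=|\nabla U|^p-\Lambda|U|^p$, equation \eqref{weak} gives the identity
\begin{equation}\label{id}
\begin{aligned}
\int_S(|\xi|^p-\Lambda|v|^p)\rho={}&\int_SG_U\,\rho-p\int_S\rho\,EJ\cdot\xi+p\int_S(J\cdot\nabla\zeta-\Lambda U^{p-1}\zeta)(\rho-1)\\
&+\int_S\big(R(\nabla U,\xi)-\Lambda R(U,v)\big)\rho .
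\end{aligned}
\end{equation}
By Proposition \ref{p:red}, the left hand side is at most $-(\cD+\cE'+\Lambda-\lambda)/C$. This bound and \eqref{id} both remain true if an infinitesimal constant is added to $v$ and $\zeta$.

Suppose that $\delta=0$ along a subsequence. Then $\cD=0$, so $\Psi$ is the identity, $\rho=1$, $d_\pm=0$ and $\cE=0$. Also $v=U$, so the left hand side of \eqref{id} vanishes. Hence $\cE'=0$ and $\lambda=\Lambda$. Thus $\mm=\mm_1=\mm_2=1_S\,dx\,d\nu$, which is the desired conclusion. We now assume $\delta>0$, and reach a contradiction.

\medskip
\textbf{Step 1} (the first two terms in \eqref{id}). The functions $G_U$, $J_1U_x$ and $J_2U_y=\Theta$ are even in each variable, while $J_1U_y=J_2U_x$ is odd in each variable. Let $H$ and $H'$ denote functions of these two types. Change $(x,y)$ into $(-x,-y)$ on $\{x<0\}$. Since $g_++g_-$ is odd,
\[
\int_S(X_x-1)H=\int_{S^+}\chi'(g_++g_-)H=0,\qquad\int_SX_yH'=\int_{S^+}\chi\,(g_++g_-)'H'=0 .
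\]
By oddness in $x$, also $\int_SsH'=\int_Sxs'H=\int_SxH=0$.

By \eqref{g1} and \eqref{e1}, $\rho=1+\kappa x+\frac12\kappa^2x^2+(X_x-1)$ up to $o(\cD)$ in $L^1$. Since $\int_SG_U=0$,
\begin{equation}\label{t1}
\int_SG_U\,\rho=\frac{\kappa^2}2\int_{-1}^1x^2G_0+o(\cD).
\end{equation}
The products $g_\pm s$, $g_\pm s'$ and $g_\pm's$ occurring in $E$ are also $o(\cD)$ in $L^1$. By the above cancellations, \eqref{g4} and Proposition \ref{p:U}(ii),
\begin{equation}\label{t2}
\int_SEJ\cdot\nabla U=\int(\overline c\,'-1)\tau\,d\nu+o(\cD)\le o(\cD).
\end{equation}
The first column of $E$ is $o(\sqrt\cD)$ in $L^2$. The second column is $(0,Q'-1)$ up to $O(\sqrt\cD)$ in $L^2$. As $\sup\Theta=o(1)$, the same estimates give
\begin{equation}\label{t3}
\int_S|\nabla U|^{p-2}|E\nabla U|^2\le C\int(Q'-1)^2\tau\,d\nu+o(\cD)=o(\cD).
\end{equation}

Since $E$ is bounded, for every $\eta>0$ we have
\[
|EJ|\,|\xi-\nabla U|\le\eta R(\nabla U,\xi)+C_\eta|\nabla U|^{p-2}|E\nabla U|^2 .
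\]
To see this, take $|\nabla U|=1$ by homogeneity, and distinguish whether or not $|\xi-\nabla U|$ exceeds a large multiple of $|E\nabla U|$. Moreover $\rho-1=O(\sqrt\cD)$ in $L^2$. Together with \eqref{t2} and \eqref{t3}, this yields
\begin{equation}\label{t4}
\int_S\rho\,EJ\cdot\xi\le o(\delta^2).
\end{equation}
The third term in \eqref{id} and $\int_SR(U,v)$ tend to $0$. Hence $\cR\to0$, and so $\delta\to0$.

\medskip
\textbf{Step 2} (compactness). Let $\omega:=\min\{1,|\nabla U|^{p-2}\}$. We have $\nabla\zeta=(I+E^T)(\xi-\nabla U)+E^T\nabla U$. The above bounds on the columns of $E$ give
\[
\int_S\omega\big(|\xi-\nabla U|^2+|\nabla\zeta|^2\big)\le C\delta^2,\qquad\int_S|\zeta_x-(\xi_1-U_x)|^2=o(\delta^2).
\]
On $S_\eta:=S\cap\{|x|<1-\eta\}$, the weight $\omega$ is bounded from below by Proposition \ref{p:U}(i). By \eqref{norm}, $\delta^{-1}\int\zeta\,d\nu$ converges weakly in $H^1_{loc}(-1,1)$ to some $Z$. By \eqref{poinc}, $\int_{S_\eta}|\zeta/\delta-Z|^2\to0$. We may also assume that $\kappa/\delta\to k$ and that $\cR/\delta^2$ converges.

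For $\vartheta\in C_c(-1,1)$, bound the convex function $R(\nabla U,\cdot)$ from below by its tangent at $\nabla U+\delta(\vartheta,0)$. By Proposition \ref{p:U}(i),
\[
\lim\cR/\delta^2\ge p(p-1)\int_{-1}^1|u_0'|^{p-2}\big(\vartheta Z'-\tfrac12\vartheta^2\big).
\]
Taking the supremum over $\vartheta$, we get
\begin{equation}\label{Gamma}
\Gamma:=\lim\frac\cR{\delta^2}-\frac{p(p-1)}2\int_{-1}^1|u_0'|^{p-2}Z'^2\ge0 .
\end{equation}
In particular $Z$ is bounded.

To exclude concentration at the ends we use the equation of $U$, as in \cite{FT}. Let $\chi_\eta(x)$ be a cutoff equal to $0$ for $x<1-2\eta$ and to $1$ for $x>1-\eta$, with $|\chi_\eta'|\le C/\eta$. For small $r$, on its support we have $|J|\le C\eta$, $|J|^2\le C\eta\,\omega$ and $U\ge\frac12$. Testing \eqref{weak} with $\chi_\eta^2\zeta^2$ gives
\[
\int_{S\cap\{x>1-\eta\}}\zeta^2\le C\eta\,\delta^2+C\int_{S\cap\{1-2\eta<x<1-\eta\}}\zeta^2 .
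\]
The same holds at the left end, so $\limsup\delta^{-2}\int_{S\setminus S_\eta}\zeta^2\le C\eta$. Hence $\int_S|\zeta/\delta-Z|^2\to0$.

\medskip
\textbf{Step 3} (passage to the limit). Fix $t\in\R$, and use \eqref{id} with $\zeta_t:=\zeta+t\delta$ in place of $\zeta$. We have $\rho-1=\kappa x$ up to $o(\delta)$ in $L^2$, and $|J|^2\le C\omega$. Testing \eqref{weak} with $x\zeta_t$, we see that the third term equals
\[
-p\kappa\int_SJ_1\zeta_t+o(\delta^2)=-pk\,\delta^2\int_{-1}^1(u_0')^{p-1}(Z+t)+o(\delta^2).
\]
On $\{|x|>\eta\}$, we have $R(U,U+\zeta_t)=\big(\frac{p(p-1)}2|u_0|^{p-2}+o(1)\big)\zeta_t^2$. On $\{|x|<\eta\}$, this quantity is at most $C(1+|x|^{p-2})\zeta_t^2$, because $|U|\ge|x|/C$. By the Sobolev inequality on horizontal lines, its integral there is at most $C(\eta+\eta^{p-1})\delta^2$.

Now divide \eqref{id} by $\delta^2$, and use \eqref{t1}, \eqref{t4} and \eqref{Gamma}. We obtain
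\[
\cQ(Z+t,k)+\Gamma+\frac1C\lim\frac\cD{\delta^2}\le0\qquad\text{for every }t\in\R .
\]
By Lemma \ref{l:1d}, $\Gamma=0$ and $\cD=o(\delta^2)$. Then $k=0$ by \eqref{g1}, and the equality case of the same lemma gives $Z\in\operatorname{span}\{1,u_0\}$. By \eqref{norm}, $Z=0$. Hence \eqref{Gamma} gives $\cR=o(\delta^2)$, which contradicts $\delta^2=\cR+\cD$. \qed

\section{Proof of Corollary \ref{c:const}}\label{s:cor}

By Section \ref{s:proof} and scaling, for small $r=2a_2/D$ the right hand side of \eqref{main} is $(2/D)^p\Lambda$. The expansion then follows from Proposition \ref{p:value}. Moreover
\[
L_r^{-p}\ge1+p(1-L_r)\ge1+\frac p2\int y^2\,d\nu+\frac p8\int y^4\,d\nu,\qquad\int y^2\,d\nu=\frac{2r^2}{(m+2)(m+3)} .
\]
The fourth moment is a positive multiple of $r^4$, so it absorbs the error $o(r^4)$. This proves \eqref{const}. Since $L_r^{-p}=1+\frac p2\int y^2\,d\nu+O(r^4)$, the pairs $(S_{D,a},\phi_a)$ with $a\to0$ show that the constant cannot be increased. \qed

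\end{document}
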